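\documentclass[reqno,12pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Lw}{L^q_{w(p,q)}}
\newcommand{\lw}{l^q_{w(p',q)}}
\newcommand{\T}{\mathbb{T}^2}

\begin{document}

\title[A short proof of the two-dimensional Hardy--Littlewood theorem]
{A short proof of the two-dimensional Hardy--Littlewood theorem
for general monotone Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Oganesyan's Hardy--Littlewood theorem for
double trigonometric series whose coefficients are general monotone and may
change sign. Both inequalities come from one estimate for a dyadic block of the
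series, the harder one by integrating the function against this block. The proof
covers the full range of exponents and allows complex coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Outside $L_2$, the moduli of the Fourier coefficients $c_n$ do not determine the
size of a function $f$, and in general only one-sided estimates are available.
By a theorem of Paley \cite{P}, the sum $\sum|c_n|^pn^{p-2}$ is dominated by
$\|f\|_p^p$ if $1<p\le2$ and dominates it if $2\le p<\infty$. Hardy and
Littlewood \cite{HL} found that for sine and cosine series with coefficients
decreasing to zero the two quantities are comparable for every $p\in(1,\infty)$.

Their result was extended to power weights by Sagher \cite{S}, and monotonicity
was later replaced by bounds on the variation, known as general monotonicity
(see Tikhonov \cite{T}). The following version \cite{DMT} needs no assumption on
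signs. As usual, $1/p+1/p'=1$, we write $X\lesssim Y$ if $X$ is at most a
constant multiple of $Y$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\begin{oldthm}[Dyachenko, Mukanov, Tikhonov, 2019]\label{dmt}
Let $p\in(1,\infty)$, $q\in[1,\infty]$, and let $f\in L(-\pi,\pi)$ have a sine
or cosine Fourier series with real coefficients $\{a_n\}_{n\ge1}$ such that
$\sum_{k=n}^{2n}|a_k-a_{k+1}|\lesssim\sum_{n/\lambda\le k\le\lambda n}|a_k|/k$
for some $\lambda>1$. Then
\[
\big\||x|^{\frac1p-\frac1q}f\big\|_{L_q(-\pi,\pi)}
\asymp\big\|\{n^{\frac1{p'}-\frac1q}a_n\}\big\|_{l_q}.
\]
\end{oldthm}

We turn to double sequences, which will always satisfy
\begin{equation}\label{zero}
a_{mn}\to0\quad\text{as }m+n\to\infty.
\end{equation}
Their differences are $\Delta^{10}a_{mn}:=a_{mn}-a_{m+1,n}$,
$\Delta^{01}a_{mn}:=a_{mn}-a_{m,n+1}$, and $\Delta^{11}:=\Delta^{10}\Delta^{01}$.

\subsection*{Nonnegative coefficients}
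Dyachenko \cite{D1,D2} showed that monotonicity in each variable gives the
Hardy--Littlewood relation for $p>4/3$, but not for $p<4/3$. Under monotonicity
in the sense of Hardy, $\Delta^{11}a_{mn}\ge0$, the whole range of $p$ is
recovered (M\'oricz \cite{M}). General monotone versions of the latter result
are due to Dyachenko and Tikhonov \cite{DT} and to Yu, Zhou and Zhou \cite{YZZ}.
In these results the two-sided relation is obtained for $a_{mn}\ge0$.

\subsection*{Coefficients of arbitrary sign}
Oganesyan \cite{O} removed this restriction for two classes. For
$\kappa\in\{1,2\}$, the class $GM^c_\kappa$ consists of the sequences that
satisfy \eqref{zero} and, with some constant $C$,
\begin{equation}\label{gm}
\sum_{m=k}^{2k}\sum_{n=l}^{\infty}|\Delta^{11}a_{mn}|
+\sum_{m=k}^{\infty}\sum_{n=l}^{2l}|\Delta^{11}a_{mn}|
\le C|a_{\kappa k,l}|,\qquad k,l\in\mathbb N.
\end{equation}
Put $\T:=[-\pi,\pi]^2$, $\sin^{(0)}:=\sin$, $\sin^{(1)}:=\cos$, and
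\[
\|f\|_{\Lw}:=\big\||xy|^{\frac1p-\frac1q}f\big\|_{L_q(\T)},\qquad
\|a\|_{\lw}:=\big\|\{(mn)^{\frac1{p'}-\frac1q}a_{mn}\}\big\|_{l_q(\mathbb N^2)}.
\]
Our aim is a simple proof of the main theorem of \cite{O}. We state it for
norms rather than their $q$th powers, so that $q=\infty$ needs no separate
wording. The coefficients may be complex.

\begin{theorem}[Oganesyan]\label{main}
Let $p\in(1,\infty)$, $q\in[1,\infty]$, and
$a^{ij}=\{a^{ij}_{mn}\}_{m,n\ge1}\in GM^c_1\cup GM^c_2$ for $i,j=0,1$.

a) If $f\in L(\T)$ has the Fourier coefficients
$a^{ij}_{mn}=\pi^{-2}\int_{\T}f(x,y)\sin^{(i)}mx\,\sin^{(j)}ny\,dx\,dy$,
$m,n\ge1$, then
\[
\sum_{i,j=0}^1\|a^{ij}\|_{\lw}\lesssim\|f\|_{\Lw}.
\]

b) If the four norms $\|a^{ij}\|_{\lw}$ are finite, then the series
\[
\sum_{i,j=0}^1\sum_{m,n=1}^\infty a^{ij}_{mn}\sin^{(i)}mx\,\sin^{(j)}ny
\]
converges in the sense of Pringsheim at every point of $(0,2\pi)^2$, it is the
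Fourier series of its sum $f$, and
\[
\|f\|_{\Lw}\lesssim\sum_{i,j=0}^1\|a^{ij}\|_{\lw}.
\]
The implied constants depend only on $p$ and on the constants in \eqref{gm}.
\end{theorem}

The difficulty lies in part a). The function controls sums of coefficients over
rectangles, but such sums may cancel. In \cite{O}, dyadic blocks are divided
into good and bad ones, and a study of the lines along which the sign changes
produces, for each good block, a large rectangle with little cancellation. That
proof also uses interpolation of sublinear operators, the Hilbert transform in
weighted spaces, and Theorem \ref{dmt}. The closest later works known to us
rely on signed averages as well. Mukanov and Nursultanov \cite{MN} treat single
series by means of net spaces. Tokmagambetov \cite{Tok} proves an analogue for
Fourier transforms of complex functions on $\mathbb R^d$, with $1<q<\infty$ in
our notation, by averaging over the boxes of a geometric grid and absorbing the
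oscillation errors.

We work instead with the sum of $|a_{mn}|^2$ over a dyadic block, in which
nothing can cancel. This sum is the integral of $f$ against the corresponding
block of its own series, and that block has to be estimated for part b) anyway.
In this way one summation by parts leads, for each of the four series, to the
two pointwise bounds
\[
|a_{mn}|\lesssim\int_{\T}\frac{|f(x,y)|\,dx\,dy}{(1+m|x|)(1+n|y|)},\qquad
|f(x,y)|\lesssim\sum_{m,n=1}^\infty\frac{|a_{mn}|}{(1+m|x|)(1+n|y|)},
\]
and Theorem \ref{main} reduces to a form of Hilbert's inequality. None of the
tools listed above is needed, and Section \ref{proof} contains the whole proof.

Several ingredients are borrowed. Part b) follows the usual route through
summation by parts (see \cite{M,DT,O}), arranged here block by block. Lemma
\ref{hilbert} is Schur's classical argument \cite[Ch.~IX]{HLP}. In one
dimension, estimates of individual general monotone coefficients of an
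integrable function were obtained by Belov, Dyachenko and Tikhonov \cite{BDT}.
The continuous form of the integral above serves in \cite{Tok} as a majorant of
signed averages. The step that shortens the proof is inequality \eqref{key}
below, whose mechanism is that of the familiar estimate
$\int|g'|^2\le\sup|g|\int|g''|$ for compactly supported $g$.

Section \ref{sharp} is a supplement. It shows that for $q>1$ the strips in
\eqref{gm} can be cut down to their intersection without losing part a),
contrary to the sharpness statement in \cite{O}.

\section{Proof of the Hardy--Littlewood theorem for $GM^c$ sequences}\label{proof}

Fix $i,j$ and write $a_{mn}:=a^{ij}_{mn}$,
\[
\phi_{mn}(x,y):=\sin^{(i)}mx\,\sin^{(j)}ny,\qquad
K_{mn}(x,y):=\frac1{(1+m|x|)(1+n|y|)}.
\]
A \emph{rectangle} is a product of two intervals of integers. The
\emph{blocks} $Q=[M,2M)\times[N,2N)$, where $M,N\in\{1,2,4,\dots\}$, partition
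$\mathbb N^2$. For such a block, $|Q|=MN$, and we put $K_Q:=K_{MN}$. Call
$Q'=[M',2M')\times[N',2N')$ a \emph{neighbour} of $Q$, written $Q'\sim Q$, if
$M'/M$ and $N'/N$ lie in $[1/4,4]$. This relation is symmetric, a block has at
most $25$ neighbours (itself included), and
\begin{equation}\label{doubling}
|Q'|\le16|Q|,\quad K_{Q'}\le16K_Q\quad\text{for }Q'\sim Q;\qquad
K_Q\le4K_{mn}\quad\text{for }(m,n)\in Q.
\end{equation}
Finally, let
\[
A_Q:=\frac1{|Q|}\sum_{(m,n)\in Q}|a_{mn}|,\qquad A_Q^*:=\max_{Q'\sim Q}A_{Q'}.
\]

\begin{lemma}\label{block}
Let $\{a_{mn}\}\in GM^c_\kappa$, $\kappa\in\{1,2\}$. For every block $Q$ and
every rectangle $R\subset Q$,
\[
\max_{(m,n)\in Q}|a_{mn}|\lesssim A_Q^*\qquad\text{and}\qquad
\Big|\sum_{(m,n)\in R}a_{mn}\phi_{mn}\Big|\lesssim|Q|A_Q^*K_Q\quad\text{on }\T,
\]
with constants depending only on $C$.
\end{lemma}

\begin{proof}
The two strips in \eqref{gm} form the corner
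$E_{kl}:=\{(m,n):1\le\min(m/k,n/l)\le2\}$. For any integers $k\in[M/2,M]$ and
$l\in[N/2,N]$ we have $E_{MN}\subset E_{kl}\cup E_{2k,2l}$, so
\[
V:=\sum_{(m,n)\in E_{MN}}|\Delta^{11}a_{mn}|
\le C\big(|a_{\kappa k,l}|+|a_{2\kappa k,2l}|\big).
\]
There are at least $|Q|/4$ such pairs $(k,l)$, and the indices on the right lie
in neighbours of $Q$. Averaging over $(k,l)$ therefore gives $V\lesssim A_Q^*$.

By \eqref{zero}, $\Delta^{10}a_{sN}=\sum_{t\ge N}\Delta^{11}a_{st}$ and
$\Delta^{01}a_{Mt}=\sum_{s\ge M}\Delta^{11}a_{st}$. Hence each of the sums
\begin{equation}\label{three}
\sum_{M\le s<2M}|\Delta^{10}a_{sN}|,\qquad
\sum_{N\le t<2N}|\Delta^{01}a_{Mt}|,\qquad
\sum_{(s,t)\in Q}|\Delta^{11}a_{st}|
\end{equation}
is at most $V$. For $(m,n)\in Q$, telescoping yields
\begin{equation}\label{abel}
a_{mn}=a_{MN}-\sum_{M\le s<m}\Delta^{10}a_{sN}-\sum_{N\le t<n}\Delta^{01}a_{Mt}
+\sum_{M\le s<m}\,\sum_{N\le t<n}\Delta^{11}a_{st}.
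\end{equation}
Thus any two terms of the sequence in $Q$ differ by at most $6V$, and
$\max_Q|a_{mn}|\le A_Q+6V\lesssim A_Q^*$.

Identity \eqref{abel} also represents the sequence on $R$ as a linear
combination of the indicators of the rectangles $R$, $R\cap\{m>s\}$,
$R\cap\{n>t\}$ and $R\cap\{m>s,\,n>t\}$, with coefficients whose moduli add up
to at most $|a_{MN}|+3V\lesssim A_Q^*$. It remains to see that the sum of
$\phi_{mn}$ over any rectangle in $Q$ is $O(|Q|K_Q)$. This holds because a sum
of $\sin mx$ or of $\cos mx$ over at most $M$ consecutive integers $m$ has
modulus at most $\min(M,1/|\sin\frac x2|)\lesssim M/(1+M|x|)$ for $|x|\le\pi$,
and likewise in $y$.
\end{proof}

\begin{lemma}\label{hilbert}
Let $p\in(1,\infty)$ and $q\in[1,\infty]$. For measurable $g\ge0$ and for
$c_{mn}\ge0$,
\[
\Big\|\Big\{\int_{\T}gK_{mn}\Big\}\Big\|_{\lw}\lesssim\|g\|_{\Lw},\qquad
\Big\|\sum_{m,n=1}^\infty c_{mn}K_{mn}\Big\|_{\Lw}\lesssim\|c\|_{\lw},
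\]
with constants depending only on $p$.
\end{lemma}

\begin{proof}
Let $d\mu:=dx\,dy/|xy|$ on $\T$, and let $\nu$ give the point
$(m,n)\in\mathbb N^2$ the mass $1/(mn)$. The norms of $g$ and $c$ are those of
$u:=|xy|^{1/p}g$ in $L_q(\mu)$ and of $v:=(mn)^{1/p'}c_{mn}$ in $L_q(\nu)$. With
$\Phi_\theta:=(mn|xy|)^\theta K_{mn}(x,y)$ we have
\[
(mn)^{\frac1{p'}}\int_{\T}gK_{mn}=\int\Phi_{1/p'}\,u\,d\mu,\qquad
|xy|^{\frac1p}\sum_{m,n}c_{mn}K_{mn}=\int\Phi_{1/p}\,v\,d\nu.
\]
For $0<\theta<1$, the function $h(t):=t^{\theta-1}/(1+t)$ decreases and has a
finite integral $I$ over $(0,\infty)$. So $\int_{-\pi}^\pi mh(m|x|)\,dx\le2I$
and $\sum_{m\ge1}|x|h(m|x|)\le I$, and both $\int\Phi_\theta\,d\mu$ and
$\int\Phi_\theta\,d\nu$ are at most $4I^2$. This settles the case $q=\infty$.
For $q<\infty$, H\"older's inequality gives
\[
\int\Big(\int\Phi_\theta u\,d\mu\Big)^qd\nu
\le(4I^2)^{q-1}\iint\Phi_\theta u^q\,d\mu\,d\nu\le(4I^2)^q\int u^q\,d\mu,
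\]
and the same holds for $v$ with $\mu$ and $\nu$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both parts it is enough to treat one pair $(i,j)$ and add the results.

a) Put $H_Q:=\int_{\T}|f|K_Q$. By the Cauchy--Schwarz inequality, the formula
$a_{mn}=\pi^{-2}\int_{\T}f\phi_{mn}$, and Lemma \ref{block},
\begin{equation}\label{key}
A_Q^2\le\frac1{|Q|}\sum_{(m,n)\in Q}|a_{mn}|^2
=\frac1{\pi^2|Q|}\int_{\T}f\;\overline{\sum_{(m,n)\in Q}a_{mn}\phi_{mn}}
\le C_1A_Q^*H_Q,
\end{equation}
where $C_1$ depends only on $C$. Let $\varepsilon>0$. Since the coefficients
are bounded,
\[
\sigma:=\sup_Q\frac{A_Q}{H_Q+\varepsilon}<\infty.
\]
By \eqref{doubling}, $A_Q^*\le16\sigma(H_Q+\varepsilon)$. Inserting this in
\eqref{key}, we get $\sigma^2\le16C_1\sigma$, that is, $\sigma\le16C_1$. Letting
$\varepsilon\to0$ gives $A_Q^*\le256C_1H_Q$. Hence, by Lemma \ref{block} and
\eqref{doubling}, for $(m,n)\in Q$,
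\[
|a_{mn}|\lesssim A_Q^*\lesssim H_Q\le4\int_{\T}|f|K_{mn},
\]
and the first inequality of Lemma \ref{hilbert} proves part a).

b) Put $G:=\sum_{m,n}|a_{mn}|K_{mn}$. By Lemma \ref{hilbert},
$\|G\|_{\Lw}\lesssim\|a\|_{\lw}<\infty$. Since $|xy|^{1/p'}\in L_{q'}(\mu)$,
H\"older's inequality shows that
$\int_{\T}G=\int|xy|^{1/p}G\cdot|xy|^{1/p'}d\mu<\infty$. Being nonincreasing in
$|x|$ and in $|y|$, the function $G$ is therefore finite whenever $xy\ne0$.

Split the rectangular partial sums into blocks:
\[
S_{kl}:=\sum_{m=1}^k\sum_{n=1}^la_{mn}\phi_{mn}
=\sum_Q\ \sum_{(m,n)\in Q,\ m\le k,\ n\le l}a_{mn}\phi_{mn}.
\]
For each $Q$, the inner sum is independent of $k,l$ once both are large. By
Lemma \ref{block} it is $O(|Q|A_Q^*K_Q)$ uniformly in $k,l$, and by
\eqref{doubling}
\[
\sum_Q|Q|A_Q^*K_Q\le\sum_Q\sum_{Q'\sim Q}|Q|A_{Q'}K_Q
\lesssim\sum_{Q'}|Q'|A_{Q'}K_{Q'}\le4G.
\]
Consequently $|S_{kl}|\lesssim G$, and $S_{kl}$ has a limit $f$ as
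$\min(k,l)\to\infty$ at every point of $\T$ with $xy\ne0$. By periodicity, this
gives convergence everywhere on $(0,2\pi)^2$. By dominated convergence,
$S_{kl}\to f$ in $L(\T)$, so the series is the Fourier series of $f$. Finally,
$|f|\lesssim G$ gives $\|f\|_{\Lw}\lesssim\|a\|_{\lw}$.
\end{proof}

\begin{remark}
Condition \eqref{gm} was needed only to bound the sums \eqref{three} by a
multiple of $A_Q^*$, and the number $4$ in the definition of neighbours can be
increased at will. So Theorem \ref{main} holds, with constants depending also on
$\lambda>1$, for all complex sequences such that on every block these three sums
are at most
$\frac C{MN}\sum_{M/\lambda\le m\le\lambda M}\sum_{N/\lambda\le n\le\lambda N}|a_{mn}|$.
\end{remark}

\section{On the sharpness of the result}\label{sharp}

In this section the constants may also depend on $q$. We use the
Hausdorff--Young theorem: the Fourier coefficients of a function in $L_r(\T)$,
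$1<r\le2$, belong to $l_{r'}$. It supplies a preliminary power bound, as is also
needed for the absorption argument in \cite{Tok}.

\begin{theorem}\label{rect}
For $p\in(1,\infty)$ and $q\in(1,\infty]$, Theorem \ref{main}a) remains true if
\eqref{gm} is weakened to
\begin{equation}\label{local}
\sum_{m=k}^{2k}\sum_{n=l}^{2l}|\Delta^{11}a_{mn}|\le C|a_{\kappa k,l}|,
\qquad k,l\in\mathbb N.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\|f\|_{\Lw}<\infty$. Fix $1<r<\min(p,q,2)$ and put
$\delta:=1/r'<1/p'$. By H\"older's inequality,
$\int_{\T}|f|^r=\int(|xy|^{1/p}|f|)^r|xy|^{1-r/p}d\mu<\infty$. Hence
$\{a_{mn}\}\in l_{r'}$, and so $\sup_Q|Q|^\delta A_Q<\infty$.

Write $Q'\succeq Q$ if $M'\ge M$ and $N'\ge N$, and let
$B_Q:=\sum_{Q'\succeq Q}A^*_{Q'}$. For integers $k\in[M/2,M]$ and
$l\in[N/2,N]$, the four rectangles $[k',2k']\times[l',2l']$ with
$k'\in\{k,2k\}$, $l'\in\{l,2l\}$ cover $Q$. Applying \eqref{local} to them and
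averaging over $(k,l)$, we get $\sum_{(m,n)\in Q}|\Delta^{11}a_{mn}|\lesssim A_Q^*$.
The blocks $Q'\succeq Q$ cover $E_{MN}$, so $V\lesssim B_Q$. The rest of the
proof of Lemma \ref{block} and the computation \eqref{key} now give
\begin{equation}\label{key2}
\max_{(m,n)\in Q}|a_{mn}|\lesssim B_Q,\qquad A_Q^2\lesssim B_QH_Q.
\end{equation}

Let $\psi(t):=t^{-\delta}(1+t)^{\delta-1}$ and
$\widetilde K_{mn}(x,y):=\psi(m|x|)\psi(n|y|)\ge K_{mn}(x,y)$. The function
$t^{1/p'-1}\psi(t)$ is decreasing and integrable on $(0,\infty)$, so the first
inequality of Lemma \ref{hilbert} holds for $\widetilde K_{mn}$ with the same
proof. In particular, for $\varepsilon>0$ the numbers
\[
W_Q:=\int_{\T}|f|\widetilde K_{MN}+\varepsilon|Q|^{-\delta}\ge H_Q
\]
are finite. Moreover, $\sigma:=\sup_QA_Q/W_Q<\infty$ by the first paragraph.
Since $\psi(t)/2\le\psi(2t)\le2^{-\delta}\psi(t)$, we have $W_{Q'}\le16W_Q$ for
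$Q'\sim Q$ and $\sum_{Q'\succeq Q}W_{Q'}\le(1-2^{-\delta})^{-2}W_Q$. Thus
$B_Q\lesssim\sigma W_Q$, and \eqref{key2} yields $\sigma^2\lesssim\sigma$. It
follows that $B_Q\lesssim W_Q$ uniformly in $\varepsilon$. Letting
$\varepsilon\to0$ and using \eqref{key2} again, we obtain
$|a_{mn}|\lesssim\int_{\T}|f|\widetilde K_{mn}$, and Lemma \ref{hilbert} for
$\widetilde K_{mn}$ completes the proof.
\end{proof}

\begin{remark}
Theorem 2 of \cite{O} (we refer to the arXiv text) asserts that part a) fails
under \eqref{local} with $\kappa=2$ when $q\ge p>2$. However, the sequence
constructed there does not satisfy \eqref{local}. Indeed, take $k$ large and
$l:=\lceil2^{(k^2+3k)p'}\rceil-1$, and put $b:=k^{-\gamma}2^{-k^2-3k}$, where
$\gamma$ is the parameter of that construction. Its definition gives
\[
|a_{kl}|=b,\qquad|a_{k,l+1}|=2^{-2k-4}b,\qquad
|a_{k+1,l}|\asymp|a_{k+1,l+1}|\asymp|a_{2k,l}|\asymp k^{-3}b,
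\]
so that $|\Delta^{11}a_{kl}|\asymp k^3|a_{2k,l}|$. This does not affect the
main theorem of \cite{O}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDT}
A. S. Belov, M. I. Dyachenko, S. Yu. Tikhonov, \emph{Functions with general
monotone Fourier coefficients}, Russian Math. Surveys 76(6) (2021), 951--1017.

\bibitem{D1}
M. I. Dyachenko, \emph{On the convergence of double trigonometric series and
Fourier series with monotone coefficients}, Math. USSR Sb. 57 (1987), 57--75.

\bibitem{D2}
M. I. Dyachenko, \emph{Norms of Dirichlet kernels and some other trigonometric
polynomials in $L_p$-spaces}, Sb. Math. 78(2) (1994), 267--282.

\bibitem{DMT}
M. Dyachenko, A. Mukanov, S. Tikhonov, \emph{Hardy--Littlewood theorems for
trigonometric series with general monotone coefficients}, Studia Math. 250(3)
(2019), 217--234.

\bibitem{DT}
M. Dyachenko, S. Tikhonov, \emph{A Hardy--Littlewood theorem for multiple
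series}, J. Math. Anal. Appl. 339 (2008), 503--510.

\bibitem{HL}
G. H. Hardy, J. E. Littlewood, \emph{Notes on the theory of series (XIII): Some
new properties of Fourier constants}, J. London Math. Soc. 6 (1931), 3--9.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood, G. P\'olya, \emph{Inequalities}, 2nd ed.,
Cambridge University Press, 1952.

\bibitem{M}
F. M\'oricz, \emph{On double cosine, sine, and Walsh series with monotone
coefficients}, Proc. Amer. Math. Soc. 109(2) (1990), 417--425.

\bibitem{MN}
A. Mukanov, E. Nursultanov, \emph{On $L_p$-integrability of functions with
general monotone Fourier coefficients}, arXiv:2510.14458 (2025).

\bibitem{O}
K. Oganesyan, \emph{Two-dimensional Hardy--Littlewood theorem for functions with
general monotone Fourier coefficients}, J. Fourier Anal. Appl. 29 (2023),
art.~60; arXiv:2208.14405.

\bibitem{P}
R. Paley, \emph{Some theorems on orthogonal functions}, Studia Math. 3 (1931),
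226--238.

\bibitem{S}
Y. Sagher, \emph{Integrability conditions for the Fourier transform}, J. Math.
Anal. Appl. 54 (1976), 151--156.

\bibitem{T}
S. Tikhonov, \emph{Trigonometric series with general monotone coefficients},
J. Math. Anal. Appl. 326 (2007), 721--735.

\bibitem{Tok}
N. Tokmagambetov, \emph{Product Pitt inequalities and signed Boas equivalences
for general monotone functions}, arXiv:2610.41309 (2026).

\bibitem{YZZ}
D. Yu, P. Zhou, S. Zhou, \emph{Mean bounded variation condition and applications
in double trigonometric series}, Anal. Math. 38 (2012), 83--104.

\end{thebibliography}
\end{document}
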